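\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Ricz}{\mathring{\Ric}}
\newcommand{\dvg}{\operatorname{div}}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\tM}{\widetilde M}
\newcommand{\bn}{\mathbf n}

\title{A sharp integral Ricci pinching inequality in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C21; Secondary 53C24, 58J60}
\keywords{Ricci curvature, integral pinching, volume comparison, fundamental group}

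\begin{document}

\begin{abstract}
Let $(M^n,g)$ be a closed connected Riemannian manifold, $n\ge3$, with average scalar curvature $\bar R$ and universal cover $\tM$. For the averaged $L^p$ norm with $p=\max\{2,n-2\}$ we prove
\[
\bar R\le\sqrt{n(n-1)}\,\|\Ricz\|_p+n(n-1)\bigl(\vol(\Sph^n)/\vol(\tM)\bigr)^{2/n}.
\]
Both constants are sharp, and we determine the cases of equality. This extends the pinching theorems of Wang and Wei from dimensions three and four to all dimensions, and removes their topological hypotheses. We also show that in high dimensions the exponent can be lowered to $2n/3$, but not to the scale-invariant value $n/2$.
\end{abstract}

\maketitle

\section{Introduction}

By the theorems of Myers and Bishop, the universal cover of a closed Einstein manifold with $R>0$ has at most the volume of the round sphere with the same scalar curvature. The product $\Sph^{n-1}\times\Sph^1$ limits how far the Einstein condition can be relaxed: it has $R=\sqrt{n(n-1)}\,|\Ricz|$, and its universal cover has infinite volume. We prove a single inequality for which both models are extremal. All norms below are averaged:
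\[
\bar R=\frac1{\vol(g)}\int_MR\,dv,\qquad
\|\Ricz\|_p=\Bigl(\frac1{\vol(g)}\int_M|\Ricz|^p\,dv\Bigr)^{1/p}.
\]

Gursky \cite{Gu} proved that $12\int|\Ricz|^2\ge\int R^2$ on closed four-manifolds with $b_1>0$ and positive Yamabe constant $Y(M,[g])$. For $n\ge5$ and $b_1>0$, Bour and Carron \cite{BC} proved
\begin{equation}\label{eq:BC}
\vol(g)^{-2/n}\,Y(M,[g])\le\sqrt{n(n-1)}\,\|\Ricz\|_{n/2};
\end{equation}
see \cite{BC3} for dimension three. The left side of \eqref{eq:BC} is at most $\bar R$, and it can be much smaller. Recently Wang and Wei \cite[Theorems 1.1 and 1.3]{WW} bounded $\bar R$ itself.

\smallskip
{\it Suppose that $\bar R>0$, and that either $n=3$ and $M$ is not a spherical space form, or $n=4$ and a finite cover of $M$ has $b_1>0$. Then, with $p=2$,
\begin{equation}\label{eq:WW}
\bar R\le\sqrt{n(n-1)}\,\|\Ricz\|_p .
\end{equation}
For $n=3$, equality characterizes the metrics locally isometric to $\Sph^2(a)\times\R$. For $n=4$, it characterizes the metrics in Theorem~\ref{thm:main}\textup{(iii)} below.}

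\smallskip
They also showed that \eqref{eq:WW} with $p=2$ is false for every $n\ge5$. Two questions remain.

\smallskip
\noindent{\bf Question 1.} {\it Is there, in every dimension, an exponent $p$ for which \eqref{eq:WW} holds whenever $\pi_1(M)$ is infinite? What replaces \eqref{eq:WW} when $\pi_1(M)$ is finite?}

\smallskip
\noindent{\bf Question 2.} {\it Can one take $p=n/2$ for all $n\ge4$, as in \eqref{eq:BC}?}

\smallskip
Our main theorem answers Question 1. Write $\omega_n=\vol(\Sph^n)$.

\begin{theorem}\label{thm:main}
Let $(M^n,g)$ be a closed connected Riemannian manifold, $n\ge3$, with universal cover $\tM$, and let $p=\max\{2,n-2\}$. Then
\begin{equation}\label{eq:main}
\bar R\le\sqrt{n(n-1)}\,\|\Ricz\|_p+n(n-1)\Bigl(\frac{\omega_n}{\vol(\tM)}\Bigr)^{2/n},
\end{equation}
where the last term is zero if $\pi_1(M)$ is infinite. When $\bar R>0$, equality holds exactly in the following cases:
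\begin{enumerate}
\item[(i)] $\tM$ is a round sphere;
\item[(ii)] $\tM$ is a Riemannian product $\Sigma\times\R$, where $\Sigma$ is a closed Einstein manifold of positive scalar curvature;
\item[(iii)] $n=4$, $R$ is constant, and $g$ is conformal to a metric locally isometric to $\Sph^3(a)\times\R$.
\end{enumerate}
\end{theorem}

The constant $\sqrt{n(n-1)}$ cannot be lowered on any closed manifold. Indeed, insert a unit round cylinder of length $L$ into the neck of $M\#\Sph^n$. As $L\to\infty$, both $\bar R$ and $\sqrt{n(n-1)}\|\Ricz\|_p$ equal $(n-1)(n-2)+O(1/L)$, while the volume grows linearly in $L$. These metrics, together with Perelman's elliptization theorem when $\pi_1$ is finite, also give the lower bound in the following corollary.

\begin{corollary}
For every closed connected three-manifold $M$,
\[
\sup_g\ \vol(g)^{2/3}\bigl(\bar R-\sqrt6\,\|\Ricz\|_2\bigr)=6\Bigl(\frac{2\pi^2}{|\pi_1(M)|}\Bigr)^{2/3}.
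\]
\end{corollary}

The three-dimensional inequality of \cite{WW} corresponds to $|\pi_1(M)|=\infty$.

To address Question 2, let $p_n$ be the least $p\ge1$ such that \eqref{eq:WW} holds on all closed connected $n$-manifolds with infinite fundamental group. The minimum exists because $\|\Ricz\|_p$ is continuous and nondecreasing in $p$.

\begin{theorem}\label{thm:exp}
We have $\frac74\le p_3\le2$, $p_4=2$, and $\frac n2\le p_n\le n-2$ for $n\ge5$. For all sufficiently large $n$, inequality \eqref{eq:main} holds with $p=\frac{2n-1}3$, and
\[
\frac n2<p_n\le\frac{2n-1}3 .
\]
\end{theorem}

So the exponent must grow linearly with $n$, and the answer to Question 2 is negative. We do not determine $p_n$ for $n\ne4$.

\smallskip
\noindent{\it Comparison with earlier work.}
If $n=4$ and $Y(M,[g])>0$, then \eqref{eq:main} follows from known results. One applies Gursky's bound $\int(R^2-12|\Ricz|^2)\le384\pi^2$ \cite{Gu2} to $\tM$ when $\pi_1$ is finite, and the theorem of Chang, Gursky and Yang \cite{CGY} when it is infinite. Aubry \cite{Au} proved that $\pi_1$ is finite if the part of $\Ric$ below a positive constant is small enough in $L^p$, $p>n/2$. Theorems of Myers and Bishop type under spectral Ricci bounds are in \cite{CR,AX}.

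Our starting point is the idea of Wang and Wei to combine the Bianchi identity with the Bochner formula for a closed one-form that solves a Riccati equation. We use instead the equation
\[
\tfrac{n-2}2\,\Delta f+W(|\nabla f|^2)=1
\]
on $\tM$ with small balls removed. For linear $W$ this is, up to scaling, the limit $\tau\to\infty$ of the equation in \cite[Lemma 6.1]{WW}. Every increasing $W$ gives a divergence identity (Proposition~\ref{prop:id}), which takes the place of \cite[Proposition 3.4]{WW}. We find one nonlinearity that is sharp on the sphere and another that is sharp on the cylinder, and we show that the two can be superposed.

If $\pi_1$ is finite, we remove one ball, and the flux through its boundary gives the volume term. This step is in the spirit of Colding's monotonicity formulas \cite{Co} and of Manea's proof of Bishop's theorem in dimension four \cite{Ma}. If $\pi_1$ is infinite, we remove a sparse random family of balls and integrate by parts in expectation. This is a form of the mass transport principle \cite{BLPS}, and it replaces the passage to a finite cover with $b_1>0$. For the equality case with infinite $\pi_1$ and $n=3,4$, we reduce to the rigidity statements of \cite{WW}.

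\smallskip
\noindent{\it Organization of the paper.}
Section~\ref{sec:pre} treats the Dirichlet problem. Section~\ref{sec:id} contains the identity and the two nonlinearities. Theorem~\ref{thm:main} is proved in Sections~\ref{sec:fin} and~\ref{sec:inf}. Section~\ref{sec:high} lowers the exponent in high dimensions, and the appendix gives the lower bounds in Theorem~\ref{thm:exp}.

\section{Preliminaries}\label{sec:pre}

We put $N=n-2$ and $E=\Ricz$. Symmetric two-tensors are identified with endomorphisms, and ${}^\circ$ denotes the trace-free part.

A \emph{profile} is a smooth function $\alpha\colon[0,\infty)\to(0,\infty)$ of a variable $w$ such that $\alpha-w\alpha'>0$ and $w\alpha(w)\to\infty$ as $w\to\infty$. We attach to it the functions
\begin{equation}\label{eq:ubeta}
u=-\frac{w\alpha'}\alpha,\qquad
\beta=\frac{\alpha}{1+u}=\frac{\alpha^2}{\alpha-w\alpha'},\qquad
\Psi=\min\Bigl\{\alpha,\frac{2(n-1)\beta-N\alpha}n\Bigr\}.
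\end{equation}
The map $w\mapsto w/\alpha(w)$ has derivative $1/\beta>0$. Let $W\colon[0,y_*)\to[0,\infty)$ be its inverse, where $y_*\le\infty$. Our equation is
\begin{equation}\label{eq:pde}
\tfrac N2\Delta f+w=1,\qquad w=W(|\nabla f|^2).
\end{equation}
Given a solution, we write $X=\nabla f$ and $y=|X|^2$, and we regard functions of $w$ as functions on the manifold. Thus $w=\alpha y$ and $\nabla w=\beta\nabla y$.

For a domain $\Omega$, let $\bn$ be the outer unit normal and let $H=-\dvg_{\partial\Omega}\bn$. With this sign, $H>0$ on the boundary of the complement of a small ball. If $f\le0$ in $\Omega$ and $f=0$ on $\partial\Omega$, then
\begin{equation}\label{eq:bdry}
X=\sqrt y\,\bn,\qquad \nabla^2f(\bn,\bn)=\Delta f+H\sqrt y\qquad\text{on }\partial\Omega .
\end{equation}

\begin{lemma}\label{lem:dir}
Let $\alpha$ be a profile. Let $\Omega\subset\tM$ be a compact smooth domain, each component of which has nonempty boundary.
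\begin{enumerate}
\item[(a)] Equation \eqref{eq:pde} has a smooth solution $f\le0$ on $\Omega$ with $f|_{\partial\Omega}=0$. Two solutions of \eqref{eq:pde} that are ordered on $\partial\Omega$ are ordered in $\Omega$.
\item[(b)] Suppose that $0\le u\le1-\delta$ for some $\delta>0$. Let $\phi\in C_c^\infty(\tM)$ with $0\le\phi\le1$. Then $|\nabla f|\le C$ on $\Omega\cap\{\phi=1\}$, where $C$ depends only on $g$, $\alpha$, $\|\phi\|_{C^2}$ and a bound for $|H|$ on $\partial\Omega\cap\operatorname{supp}\phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The difference of two solutions solves a linear elliptic equation with no zeroth order term, which gives the comparison statement.

For existence, replace the right side of \eqref{eq:pde} by $\lambda\in[0,1]$. For $\lambda=0$ take $f=0$. The linearized Dirichlet problem is invertible, so the set of $\lambda$ for which a solution exists is open. Solutions satisfy $\frac N2\Delta f+\langle\alpha X,\nabla f\rangle\ge0$, and hence $f\le0$.

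We bound the gradient by Bernstein's method. The Bochner formula gives
\begin{equation}\label{eq:boch}
\tfrac1n(\Delta f)^2\le\tfrac12\Delta y-\Ric(X,X)+\tfrac2N\beta\langle X,\nabla y\rangle .
\end{equation}
At an interior maximum of $y$ it follows that $w\le1+C\sqrt y$. At a positive boundary maximum, $0\le\partial_\bn y=2\sqrt y\,(\Delta f+H\sqrt y)$ gives the same bound. Since $w^2/y=w\alpha\to\infty$, the function $w$ is bounded independently of $\lambda$. Thus $y$ stays in a compact subset of $[0,y_*)$ and $\Delta f$ is bounded. The $W^{2,q}$ and Schauder estimates now show that the set of admissible $\lambda$ is closed.

(b) Consider a positive maximum of $\phi^{4/\delta}y$. If it is interior, then $|\nabla y|\le Cy/\phi$ and $\Delta y\le Cy/\phi^2$ there. As $\beta y\le w$, inequality \eqref{eq:boch} yields $w\le C(1+\sqrt y/\phi)$. If it lies on the boundary, then $\partial_\bn y\ge-Cy/\phi$ yields the same. The bound $u\le1-\delta$ implies $y\le Cw^{2-\delta}$ for $w\ge1$. Hence $\phi^{2/\delta}w\le C$ at the maximum point, and so $\phi^{4/\delta}y\le C$.
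\end{proof}

\section{Special profiles and a divergence identity}\label{sec:id}

Define the affine functions of $w$
\[
P=\frac{nw-2}{nN},\qquad Q=w-P=\frac{n(n-3)w+2}{nN},\qquad t=\frac n{n-1}Q .
\]
Note that $t=1$ at $w=1$, and that $t\ge t_0:=\frac2{(n-1)N}$. For a profile $\alpha$ set
\[
G=t\,(2\beta Q-N\alpha P).
\]
Equation \eqref{eq:pde} can be written as $\Delta f=w-nP$. It therefore says that the tensor
\[
T=\nabla^2f-\alpha\,X\otimes X+Pg
\]
is trace-free. Put $V=TX+PX$ and $\nu=X/|X|$.

\begin{proposition}\label{prop:id}
Every solution of \eqref{eq:pde} satisfies
\begin{equation}\label{eq:id}
\frac Rn=\langle E,T\rangle-\alpha|T|^2-2(\beta-\alpha)|T\nu|^2+\frac{n-1}nG
+\dvg\Bigl(\alpha V-\bigl(\Ric-\tfrac R2g\bigr)X\Bigr),
\end{equation}
where the term containing $\nu$ is read as zero at zeros of $X$. Moreover,
\begin{equation}\label{eq:Psi}
\alpha|T|^2+2(\beta-\alpha)|T\nu|^2\ge\Psi|T|^2 .
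\end{equation}
\end{proposition}

\begin{proof}
At zeros of $X$ we have $\beta=\alpha$ and $\Delta f\ne0$. So these zeros have empty interior, and by continuity we may assume $X\ne0$. The contracted Bianchi identity and \eqref{eq:pde} give
\begin{equation}\label{eq:bianchi}
\dvg\bigl((\Ric-\tfrac R2g)X\bigr)=\langle E,\nabla^2f\rangle-\frac Rn(1-w)
=\langle E,T\rangle+\alpha\Ric(X,X)-\frac Rn .
\end{equation}
Next, $V=\nabla_XX+(2P-w)X$ and $\Delta f+2P-w=\frac2n-w$. By the Bochner formula,
\[
\dvg V=\Ric(X,X)+|\nabla^2f|^2-\langle X,\nabla w\rangle+(2P-w)(w-nP).
\]
We insert $\nabla y=2(TX+QX)$ and $|\nabla^2f|^2=|T|^2+2wT(\nu,\nu)+w^2-2wP+nP^2$, and find
\[
\alpha\dvg V=\alpha\Ric(X,X)+\alpha|T|^2-2(\beta-\alpha)wT(\nu,\nu)+n\alpha PQ-2\beta wQ .
\]
Since $y\nabla\alpha=(\beta-\alpha)\nabla y$, we also have
\[
\langle\nabla\alpha,V\rangle=2(\beta-\alpha)\bigl(|T\nu|^2+wT(\nu,\nu)+PQ\bigr).
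\]
The terms linear in $T$ cancel in the sum, so
\[
\dvg(\alpha V)=\alpha\Ric(X,X)+\alpha|T|^2+2(\beta-\alpha)|T\nu|^2-Q(2\beta Q-N\alpha P).
\]
Subtracting \eqref{eq:bianchi} gives \eqref{eq:id}. Finally, \eqref{eq:Psi} follows from $0\le|T\nu|^2\le\frac{n-1}n|T|^2$.
\end{proof}

By \eqref{eq:pde}, $w-1$ is a divergence. We therefore look for profiles for which the remaining terms of \eqref{eq:id} are bounded by affine functions of $w$. A subscript on $u,\beta,\Psi,G$ will indicate the profile to which they belong. Set
\[
s=\frac{n-4}N,\qquad w_0=\frac4{nN},\qquad\text{so that}\quad 2Q=(1+s)w+w_0 .
\]

\subsection{The profile of the sphere}
This profile is found by requiring that $T=0$ for a radial solution on $\Sph^n$.

\begin{lemma}\label{lem:S}
There is a profile $\alpha_S$ with the following properties.
\begin{enumerate}
\item[(a)] $G_S=Nt$.
\item[(b)] If $n\le4$, then $u_S\le0$. If $n\ge5$, then $0\le u_S\le sw/(w+w_0)$.
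\item[(c)] As $w\to\infty$, $w^s\alpha_S$ has a limit $A>0$, and $(N^2/A)^{N/2}\omega_{n-1}=\frac{2(n-1)}n\omega_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0<\theta<\pi$, with a dot denoting $d/d\theta$, let
\[
a=\frac2n\sin^{3-n}\theta\int_0^\theta\sin^{n-3},\qquad w=\frac2n-Na\cot\theta,\qquad
b=a-w\cot\theta,\qquad \Lambda=2w\dot a-a\dot w .
\]
Then $P=-a\cot\theta$, $\dot a=Q=w+a\cot\theta$ and $\dot w=Nb$. Differentiation gives
\[
(w\sin^N\theta)^{\textstyle\cdot}=Na\sin^N\theta,\quad
(b\sin^{n-3}\theta)^{\textstyle\cdot}=2w\sin^{n-5}\theta,\quad
(\Lambda\sin^N\theta)^{\textstyle\cdot}=(n-4)\,wb\sin^N\theta .
\]
Near $0$, both $a/\theta$ and $w$ are analytic functions of $\theta^2$, with $a=\frac{2}{nN}\theta+O(\theta^3)$ and $w=\frac2{n^2}\theta^2+O(\theta^4)$. We conclude in turn that $w>0$, that $b>0$, and that $\Lambda$ has the sign of $n-4$. Thus $a$ and $w$ increase, and $w\to\infty$ as $\theta\to\pi$. Define $\alpha_S=w/a^2$. It is a smooth positive function of $w\in[0,\infty)$ with $\alpha_S(0)=N^2/2$, and $w/\alpha_S=a^2$ has positive derivative in $w$.

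We have $2\beta_SQ=\dot w/a=N(1+\alpha_SP)$, which is (a). The sign of $u_S$ follows from $\dot\alpha_S=-\Lambda/a^3$. For $n\ge5$ we get $\alpha_S\le N^2/2$, and hence
\[
1+u_S=\frac{2Q}{N/\alpha_S+NP}\le\frac{2Q}{w+w_0}=1+\frac{sw}{w+w_0}.
\]
This proves (b).

As $\theta\to\pi$, we have $a\sim\frac2n(\pi-\theta)^{3-n}\int_0^\pi\sin^{n-3}$ and $w\sim Na/(\pi-\theta)$. Therefore
\[
\Bigl(\frac{N^2}{w^s\alpha_S}\Bigr)^{N/2}=\frac{(Na)^N}{w^{n-3}}\longrightarrow
\frac{2N}n\int_0^\pi\sin^{n-3}=\frac{2(n-1)}n\,\frac{\omega_n}{\omega_{n-1}} .
\]
This is (c). Since $s<1$, it also shows that $w\alpha_S\to\infty$.
\end{proof}

\subsection{The profile of the cylinder}
We call a profile $\alpha_C$ \emph{$p$-adapted} if there are $\delta>0$ and $\sigma\in\R$ such that, for all $w,z\ge0$,
\begin{gather}
0\le u_C\le1-\delta,\qquad (1-u_C)^2\le2(1-u_S),\label{eq:A1}\\
\frac{z^2}{\Psi_C}+G_C\le2+\frac2p(z^p-1)+\sigma(w-1).\label{eq:A2}
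\end{gather}
If $u\ge0$ and $n\ge4$, then with $c_n=\frac{2N}{n(n-3)}$ the definitions give
\begin{equation}\label{eq:PG}
\Psi=\alpha\,\frac{n-Nu}{n(1+u)},\qquad G=t^2\Psi-c_n\alpha\,t(t-1).
\end{equation}
The first formula is also valid for $n=3$, so $\Psi_C>0$ under \eqref{eq:A1}. For $p>2$ and $r=p/(p-2)$, Young's inequality reads $z^2/\Psi\le\frac2pz^p+\frac1r\Psi^{-r}$. So \eqref{eq:A2} holds if, for some constant $\sigma'$,
\begin{equation}\label{eq:A3}
G_C+\tfrac1r\Psi_C^{-r}\le1+\tfrac1r+\sigma'(t-1).
\end{equation}

\begin{lemma}\label{lem:C}
For $p=\max\{2,n-2\}$ there is a $p$-adapted profile $\alpha_C$ with $\Psi_C(1)=1$ and $u_C\ge u_S$. If $n\ge5$, equality in \eqref{eq:A2} forces $w=z=1$.
\end{lemma}

\begin{proof}
For $n=3,4$ take $\alpha_C=1$. Then $\Psi_C=1$, and $G_C$ equals $2-w$ for $n=3$ and $(2w+1)/3$ for $n=4$. All claims follow.

Let $n\ge5$, so that $r=1/s$. Take $\alpha_C=\mathrm{const}\cdot(w+w_0)^{-s}$. Then $u_C=sw/(w+w_0)\ge u_S$, which gives \eqref{eq:A1}. Put $d=st_0$ and $\varepsilon=s/N=\frac{n-1}2d$. The function $w+w_0$ is a constant multiple of $t+d$, and $1+u_C=(1+s)t/(t+d)$. By \eqref{eq:PG}, $\Psi_C=c_n\alpha_C(1+\varepsilon/t)$ and $G_C=c_n\alpha_C(1+\varepsilon)t$. With the normalization $\Psi_C(1)=1$,
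\[
\Psi_C=\Bigl(\frac{1+d}{t+d}\Bigr)^s\frac{t+\varepsilon}{(1+\varepsilon)t},\qquad
G_C=t\Bigl(\frac{1+d}{t+d}\Bigr)^s .
\]
In terms of $x=1/t$ and $\phi=(1+\varepsilon)/(1+\varepsilon x)$, the left side of \eqref{eq:A3} is $t\,\Theta(x)$, where
\[
\Theta(x)=\Bigl(\frac{(1+d)x}{1+dx}\Bigr)^s+s\,\frac{1+dx}{1+d}\,\phi^r .
\]
It suffices to prove that $\Theta(x)<\Theta(1)+\Theta'(1)(x-1)$ for $x\ne1$. Multiplying by $t$ then gives \eqref{eq:A3}, with equality only at $w=1$, and there equality in Young's inequality means $z=1$.

We compute
\[
\frac{1+d}s\,\Theta'(x)=x^{-2/N}\Bigl(\frac{1+d}{1+dx}\Bigr)^{1+s}+d\,\phi^r-\frac{1+dx}{N(1+\varepsilon)}\,\phi^{r+1}.
\]
Let $J(x)=N(x^{-2/N}-1)+1-\phi^{r+1}$. Since $d<\varepsilon$, the quantity $\frac{N(1+d)}s(\Theta'(x)-\Theta'(1))$ is at most $J(x)$ for $x>1$ and at least $J(x)$ for $x<1$. Note that $(r+1)\varepsilon=(1+s)/N<\frac12$. For $x>1$, Bernoulli's inequality gives
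\[
1-\phi^{r+1}<\min\{1,x-1\}\le2(1-1/x)\le N(1-x^{-2/N}),
\]
so $J<0$. For $x<1$, convexity gives
\[
\phi^{r+1}-1\le\bigl((1+\varepsilon)^{r+1}-1\bigr)(1-x)<2(1-x)\le N(x^{-2/N}-1),
\]
so $J>0$. Hence $\Theta$ lies strictly below its tangent line at $1$.
\end{proof}

\subsection{Superposition}
Assume $E\not\equiv0$, and set
\begin{equation}\label{eq:kappa}
\kappa=\frac12\sqrt{\frac n{n-1}}\,\|E\|_p,\qquad
\mu=\Bigl(\frac{\omega_n}{\vol(\tM)}\Bigr)^{2/n}\ge0,\qquad z=\frac{|E|}{\|E\|_p}.
\end{equation}
Then $z^p$ has average $1$, and \eqref{eq:main} reads $\bar R\le2(n-1)\kappa+n(n-1)\mu$.

\begin{proposition}\label{prop:pt}
Let $\alpha_C$ be $p$-adapted. Then $\alpha=\kappa\alpha_C+\mu\alpha_S$ is a profile, and
\begin{equation}\label{eq:sup}
G\le\kappa G_C+\mu Nt,\qquad \Psi\ge\kappa\Psi_C+\frac\mu n\alpha_S .
\end{equation}
There is a constant $C_0$ such that, for every solution of \eqref{eq:pde} with this profile, the vector field $Z=n\alpha V-n(\Ric-\frac R2g)X+C_0X$ satisfies
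\begin{equation}\label{eq:D}
\mathcal D:=2(n-1)\kappa\Bigl(1+\frac{z^p-1}p\Bigr)+(n-1)N\mu-R+\dvg Z\ \ge\ 0 .
\end{equation}
At points where $\mathcal D=0$, we have $E=2\Psi T$ and equality in \eqref{eq:A2}.
\end{proposition}

\begin{proof}
The expression $\alpha-w\alpha'$ is linear in $\alpha$, so $\alpha$ is a profile. By \eqref{eq:ubeta} and the Cauchy--Schwarz inequality, $\beta\le\kappa\beta_C+\mu\beta_S$. This gives the bound for $G$.

Next, $\beta\ge2\lambda\alpha-\lambda^2(\alpha-w\alpha')$ for every $\lambda$. Taking $\lambda=1/(1+u_C)$ and using \eqref{eq:A1}, we get
\[
\beta\ge\kappa\beta_C+\mu\alpha_S\frac{1+2u_C-u_S}{(1+u_C)^2}\ge\kappa\beta_C+\frac\mu2\alpha_S .
\]
This gives the bound for $\Psi$. Consequently
\begin{equation}\label{eq:young}
\langle E,T\rangle-\Psi|T|^2\le\frac{|E|^2}{4\Psi}\le\frac{n-1}n\,\kappa\,\frac{z^2}{\Psi_C}.
\end{equation}
Insert \eqref{eq:Psi}, \eqref{eq:young}, \eqref{eq:sup} and \eqref{eq:A2} into \eqref{eq:id}. Both $w-1$ and $t-1$ are constant multiples of $\dvg X$, and \eqref{eq:D} follows. If $\mathcal D=0$, each inequality used is an equality.
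\end{proof}

\section{Finite fundamental group: Proof of Theorem~\ref{thm:main}}\label{sec:fin}

If $\bar R\le0$ there is nothing to prove. If $\bar R>0$ and $E\equiv0$, then Theorem~\ref{thm:main} follows from Myers' theorem and from Bishop's theorem with its equality case. So in this section and the next we assume $E\not\equiv0$ and use the profile of Proposition~\ref{prop:pt}. The proof of the inequality \eqref{eq:main} works for any $p$ that admits a $p$-adapted profile. The particular profile of Lemma~\ref{lem:C} is needed only for the equality case.

Let $\pi_1(M)$ be finite, so that $\mu>0$. Fix a point of $\tM$, and let $\Omega_\rho$ be the complement of the open ball of small radius $\rho$ about it. Let $f$ be the solution on $\Omega_\rho$ given by Lemma~\ref{lem:dir}(a).

\begin{lemma}\label{lem:flux}
$\displaystyle\limsup_{\rho\to0}\int_{\partial\Omega_\rho}\langle Z,\bn\rangle\le2(n-1)\mu\vol(\tM)$.
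\end{lemma}

\begin{proof}
By \eqref{eq:bdry}, $\langle V,\bn\rangle=\sqrt y\,(H\sqrt y+\frac2n-w)$. Hence, with constants independent of $\rho$,
\[
\tfrac1n\langle Z,\bn\rangle\le wH-\sqrt{w\alpha}\,\bigl(w-\tfrac2n\bigr)+C\sqrt{w/\alpha}.
\]
Fix $0<B<\sqrt{\mu A}$. We use $\alpha\ge\mu\alpha_S$ and Lemma~\ref{lem:S}(c), and then maximize over $w\ge0$:
\[
\tfrac1n\langle Z,\bn\rangle\le wH-Bw^{(n-1)/N}+C_B\le\Bigl(\frac NB\Bigr)^N\Bigl(\frac H{n-1}\Bigr)^{n-1}+C_B .
\]
As $\rho\to0$, the integral of the right side over $\partial\Omega_\rho$ tends to $(N/B)^N\omega_{n-1}$. Let $B\to\sqrt{\mu A}$. By Lemma~\ref{lem:S}(c), the upper limit in question is at most $2(n-1)\omega_n\mu^{-N/2}=2(n-1)\mu\vol(\tM)$.
\end{proof}

Integrating \eqref{eq:D} over $\Omega_\rho$ and letting $\rho\to0$, we obtain
\[
\bar R\le2(n-1)\kappa+(n-1)N\mu+2(n-1)\mu ,
\]
which is \eqref{eq:main}.

For the profile of Lemma~\ref{lem:C} this inequality is strict. Indeed, $u_C\ge u_S$ means that $\alpha_S/\alpha_C$ is nondecreasing. Since $\Psi_C\le\alpha_C$, \eqref{eq:sup} gives $\Psi\ge\lambda^{-2}\kappa\Psi_C$ for a constant $0<\lambda<1$. We may then replace $z$ by $\lambda z$ in \eqref{eq:young} and \eqref{eq:D}. This lowers the bound for $\bar R$ by $2(n-1)\kappa(1-\lambda^p)/p>0$. So for finite $\pi_1$, equality holds exactly in case (i).

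\section{Infinite fundamental group: Proof of Theorem~\ref{thm:main}}\label{sec:inf}

Now the deck group $\Gamma$ is infinite, $\mu=0$ and $\alpha=\kappa\alpha_C$. Fix a small open geodesic ball $B\subset\tM$ whose translates have disjoint closures. For $I\subset\Gamma$ let $\Omega_I=\tM\setminus\bigcup_{\gamma\in I}\gamma B$.

\begin{lemma}\label{lem:eq}
For each nonempty $I\subset\Gamma$ there is a solution $f_I$ of \eqref{eq:pde} on $\Omega_I$ such that $f_{\gamma I}\circ\gamma=f_I$ for all $\gamma\in\Gamma$. It depends measurably on $I\in\{0,1\}^\Gamma$. For each $k\ge1$, $|\nabla^kf_I|$ is bounded on $\Omega_I$, uniformly in $I$.
\end{lemma}

\begin{proof}
Exhaust $\tM$ by compact smooth domains $U_j$ whose boundaries miss all the balls $\gamma\bar B$. For instance, take regular sublevel sets of a nonnegative proper smooth function that is constant on each $\gamma\bar B$. Let $f_{I,j}\le0$ be the solution on $U_j\cap\Omega_I$ with zero boundary values. By comparison, $f_{I,j}$ decreases with $j$.

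By Lemma~\ref{lem:dir}(b) and the compactness of $M$, there is one constant $C$ such that $|\nabla f_{I,j}|\le C$ on any given compact subset of $\Omega_I$ once $j$ is large. The set $\Omega_I$ is connected, and the $f_{I,j}$ vanish on a fixed boundary sphere. By interior and boundary elliptic estimates they converge locally smoothly to a solution $f_I$ with the stated bounds.

Any nonpositive solution on $\Omega_I$ lies below every $f_{I,j}$. Thus $f_I$ is the largest nonpositive solution, and this characterization gives the equivariance. Measurability holds because $f_{I,j}$ depends on finitely many coordinates of $I$.
\end{proof}

Choose $I$ at random, including each element of $\Gamma$ independently with probability $\epsilon>0$. Since $\Gamma$ is infinite, $I\ne\emptyset$ almost surely. Let $Z_I$ and $\mathcal D_I$ be associated with $f_I$, and extend them by zero outside $\Omega_I$. The law of $I$ is $\Gamma$-invariant, so the expectation $\bar Z=\mathbb E\,Z_I$ is a bounded $\Gamma$-invariant vector field.

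Take $0\le\chi\in C_c^\infty(\tM)$ with $\sum_\gamma\chi\circ\gamma=1$. If $\mathcal F$ is a fundamental domain, then
\[
\int_{\tM}\langle\nabla\chi,\bar Z\rangle=\int_{\mathcal F}\Bigl\langle\nabla\sum_\gamma\chi\circ\gamma,\bar Z\Bigr\rangle=0 .
\]
The support of $\chi$ meets finitely many of the balls, and each ball is removed with probability $\epsilon$. The divergence theorem therefore gives
\[
\mathbb E\int_{\Omega_I}\chi\dvg Z_I=\mathbb E\int_{\partial\Omega_I}\chi\langle Z_I,\bn\rangle=O(\epsilon).
\]
Similarly, $\mathbb E\int_{\Omega_I}\chi\psi=\int_M\psi+O(\epsilon)$ for every continuous function $\psi$ on $M$. Hence \eqref{eq:D} yields
\begin{equation}\label{eq:exp}
0\le\mathbb E\int_{\tM}\chi\,\mathcal D_I=\vol(g)\bigl(2(n-1)\kappa-\bar R\bigr)+O(\epsilon).
\end{equation}
Letting $\epsilon\to0$ proves \eqref{eq:main}.

\subsection{The equality case}
In case (ii) the Ricci eigenvalues are $\lambda,\dots,\lambda,0$, and equality is immediate. In case (iii) it follows from the conformal invariance of $\int(R^2-12|E|^2)$.

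Conversely, suppose that $\bar R=2(n-1)\kappa$. If $n=3$, then $M$ is not a spherical space form, and the theorem of Wang and Wei gives (ii).

Let $n\ge4$, and let $K\subset\tM$ be compact. By \eqref{eq:exp} and invariance, $\mathbb E\int_K\mathcal D_I=O(\epsilon)$. Also $K\subset\Omega_I$ with probability $1-O(\epsilon)$. So along an exhaustion $K_j$ we can choose $I_j$ with $K_j\subset\Omega_{I_j}$ and $\int_{K_j}\mathcal D_{I_j}\to0$. After subtracting constants, a subsequence of $f_{I_j}$ converges locally smoothly to a solution $f$ on all of $\tM$ with $\mathcal D\equiv0$. In particular $E=2\Psi T$.

Suppose $n\ge5$. By Lemma~\ref{lem:C}, $w\equiv z\equiv1$ and $\Psi\equiv\kappa$. Thus $|X|$ is constant, $\Delta f=0$, $\nabla^2f(\nu,\cdot)=0$, and $T=\nabla^2f-(\nu\otimes\nu)^\circ$. It follows that
\[
|\nabla^2f|^2+\frac{n-1}n=|T|^2=\frac{|E|^2}{4\kappa^2}=\frac{n-1}n .
\]
So $\nu$ is parallel and $\tM=\Sigma\times\R$. From $E=-2\kappa(\nu\otimes\nu)^\circ$ and $\Ric(\nu,\nu)=0$ we get $\Ric=2\kappa(g-\nu\otimes\nu)$. By Myers' theorem $\Sigma$ is closed, and we are in case (ii).

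Suppose $n=4$. By the theorem of Wang and Wei, it is enough to find a finite cover with $b_1>0$. Here $\alpha=\Psi=\kappa$, and the equation $E=2\kappa T$ says that $\hat g=e^{2\kappa f}g$ is Einstein on $\tM$. Its scalar curvature is constant and satisfies
\[
e^{2\kappa f}R_{\hat g}=R-6\kappa\bigl(\Delta f+\kappa|\nabla f|^2\bigr)=R-\bar R .
\]
So $R-\bar R$ does not change sign, and therefore $R\equiv\bar R$.

If $df$ is $\Gamma$-invariant, it descends to a closed form on $M$. This form is not exact, because a solution of \eqref{eq:pde} has no local maximum. Hence $b_1(M)>0$. Otherwise some $\gamma^*\hat g$ is an Einstein metric conformal to $\hat g$ with a nonconstant factor. In dimension four, Brinkmann's theorem \cite{Br} then says that $\hat g$ has constant curvature. So $g$ is locally conformally flat. Since $\int_M(R^2-12|E|^2)=0$, the Chern--Gauss--Bonnet formula shows that $M$ has Euler characteristic zero. An orientable cover of degree at most two then has $2-2b_1+b_2=0$, so $b_1>0$. This completes the proof of Theorem~\ref{thm:main}. \qed

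\section{A smaller exponent in high dimensions}\label{sec:high}

By Sections~\ref{sec:fin} and~\ref{sec:inf}, the remaining upper bound in Theorem~\ref{thm:exp} follows from the next proposition.

\begin{proposition}
For all sufficiently large $n$ there is a $p$-adapted profile with $p=\frac{2n-1}3$.
\end{proposition}

\begin{proof}
In this proof $c,C$ are positive constants independent of $n$.

\emph{Step 1: a limiting inequality.} For $\delta\ge0$ put
\[
\xi(x)=2\delta+(1-\delta)\frac{4(x-1)(3x-1)}{3x},\qquad
m(x)=\frac\xi2+\frac{3x\xi'}8=\delta+(1-\delta)\frac{21x^2-16x+1}{6x}.
\]
Then $m(1)=1$. We claim that, for small $\delta$,
\begin{equation}\label{eq:lim}
\xi(x)-\xi(1)+2-m-\frac{x^2}m\ge c\,(x-1)\qquad\text{for }x\ge1 .
\end{equation}
The quotient of the left side by $x-1$ is continuous in $(\delta,x)\in[0,\frac12]\times[1,\infty]$. For $\delta=0$ it equals
\[
\frac{3x(x-2)(9x-17)+7(x-1)}{6x(21x^2-16x+1)},
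\]
which is positive on $[1,\infty]$. This proves the claim. Fix $\delta>0$ so small that \eqref{eq:lim} holds and $\xi'(1)=\frac83(1-\delta)>\frac52$.

\emph{Step 2: the profile.} Let $x=t^{1/(p-1)}=t^{3/(2N)}$. Since $t\ge t_0$, we have $x\ge1-o(1)$ as $n\to\infty$. For large $n$, the functions $\xi/x$, $m/x$ and $\ell=x\xi'/\xi$ therefore lie between $c$ and $C$. Define
\[
\alpha_C=\frac{k\,\xi(x)}{c_nt},
\]
with $k>0$ chosen so that $\Psi_C(1)=1$. With $\tau=t_0/t\in(0,1]$ we have
\[
v:=1-u_C=\tau+(1-\tau)\frac{3\ell}{2N}.
\]
Thus $c/n\le v\le1$ and $v^2\le\frac32\tau^2+C/n^2$. Lemma~\ref{lem:S}(b) gives $1-u_S\ge\max\{\tau,2/N\}$. So for large $n$, $\alpha_C$ is a profile that satisfies \eqref{eq:A1}.

By \eqref{eq:PG},
\[
t\Psi_C=k\,\frac{n-3}N\,m\,\Pi,\qquad
\Pi(\tau,\ell)=\frac2{2-v}\Bigl(1+\tau\,\frac{2N-3\ell}{4+3\ell}\Bigr)\ge1 .
\]
We have $|\partial_\tau\Pi|\le Cn$, and $|\Pi-1|+|\partial_\ell\Pi|\le C/n$ at $\tau=t_0$. Moreover $|\tau-t_0|=t_0|t-1|/t$ and $|\ell(x)-\ell(1)|\le C|t-1|/t$. Hence $k=1+O(1/n)$, and
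\begin{equation}\label{eq:rho}
\rho:=\frac{t\Psi_C}x=\frac mx\bigl(1+O(\eta)\bigr),\qquad \rho\ge c,\qquad\text{where }\eta=\frac{|t-1|}{nt}.
\end{equation}

\emph{Step 3: proof of \eqref{eq:A3}.} Let $\Phi(\rho)=\rho-1+\frac1r(\rho^{-r}-1)$. By \eqref{eq:PG},
\[
G_C+\tfrac1r\Psi_C^{-r}=tx\bigl(\Phi(\rho)+1+\tfrac1r\bigr)-k\xi(x)(t-1).
\]
The convexity of $t\mapsto tx$ gives $(1+\frac1r)(tx-1)\le2x(t-1)$. So \eqref{eq:A3} holds with $\sigma'=2-k\xi(1)$ provided that
\begin{equation}\label{eq:goal}
tx\,\Phi(\rho)\le(t-1)\bigl(k\xi(x)-k\xi(1)-2(x-1)\bigr).
\end{equation}

First let $x\le1+\epsilon$, with $\epsilon$ small and $n$ large. The right side of \eqref{eq:goal} is at least $\frac12(t-1)(x-1)$. Since $\Phi(\rho)\le C\min\{|\rho-1|,|\rho-1|^2\}$ for $\rho\ge c$, \eqref{eq:rho} gives, for $t\ne1$,
\[
\frac{tx\,\Phi(\rho)}{(t-1)(x-1)}\le C\,\frac{t|x-1|}{|t-1|}+C\,\frac{\min\{1,\eta\}}{|\log t|}.
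\]
Here we used $n|x-1|\ge|\log t|$. The first fraction on the right is at most $2\epsilon$ for $t\ge2$, and is $O(1/n)$ for $t\le2$. The second is at most $2/\log n$ for $t\le n^{-1/2}$, and at most $n^{-1/2}$ otherwise. So we can fix $\epsilon>0$ such that \eqref{eq:goal} holds for $x\le1+\epsilon$ and all large $n$.

For $x\ge1+\epsilon$, we have $t\to\infty$ uniformly as $n\to\infty$. After division by $tx$, the two sides of \eqref{eq:goal} converge uniformly to $m/x+x/m-2$ and to $(\xi(x)-\xi(1)+2)/x-2$. By \eqref{eq:lim} the second limit exceeds the first by at least $c\epsilon/(1+\epsilon)$. Hence \eqref{eq:goal} holds in this range as well.
\end{proof}

\section{Appendix: Counterexamples}

The examples below prove the lower bounds in Theorem~\ref{thm:exp}. If $(\Sigma^{n-1},h)$ has $\Ric_h=Nh$ and $g=e^{2\varphi(\tau)}(d\tau^2+h)$, then
\begin{equation}\label{eq:conf}
|E|=\sqrt{\tfrac{n-1}n}\,Ne^{-2\varphi}\,|1+\varphi''-\varphi'^2|,\qquad
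R=(n-1)e^{-2\varphi}(N-2\varphi''-N\varphi'^2).
\end{equation}

\subsection{Conformally flat examples}
The first example uses the perturbation of \cite[Example 7.1]{WW}.

\begin{example}
Inequality \eqref{eq:WW} fails on $\Sph^2\times\Sph^1$ for $p<\frac74$.
\end{example}

\begin{proof}
Take $\varphi=\epsilon\cos(\sqrt2\,\tau)$. Up to $O(\epsilon^3)$, the averages over a period of
\[
e^{3\varphi},\qquad e^{\varphi}(1+\varphi'^2),\qquad e^{(3-2p)\varphi}(1+\varphi''-\varphi'^2)^p
\]
are $1+\frac94\epsilon^2$, $1+\frac54\epsilon^2$ and $1+(\frac94+4p^2-8p)\epsilon^2$. By \eqref{eq:conf} and an integration by parts, $\sqrt6\,\|E\|_p/\bar R=1+(4p-7)\epsilon^2+O(\epsilon^3)$.
\end{proof}

Fix $\delta>0$ with $(1+\delta)^3<\frac{128}{125}$. For large $\tau_1$, let $\tau_2=\tau_1+2/\delta$ and set $\varphi=-\log\cosh\tau$ on $[0,\tau_1]$. Extend $\varphi$ smoothly to $[\tau_1,\tau_2]$ so that $-1\le\varphi'\le0$ and $|\varphi''|\le\delta$ there, and $\varphi'=0$ near $\tau_2$. Then extend it to an even function on the circle $\R/2\tau_2\mathbb Z$. We have
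\begin{equation}\label{eq:neck}
1+\varphi''-\varphi'^2=0\ \text{ on }[0,\tau_1],\qquad
|1+\varphi''-\varphi'^2|\le1+\delta\ \text{ on }[\tau_1,\tau_2].
\end{equation}

\begin{example}
Inequality \eqref{eq:WW} fails on $\Sph^{n-1}\times\Sph^1$ for $p<\frac n2$, even with any larger constant.
\end{example}

\begin{proof}
Take this $\varphi$ and the round metric $h$. As $\tau_1\to\infty$, the volume tends to $\omega_n$ and $\bar R\to n(n-1)$, while $\int|E|^p=O(e^{-(n-2p)\tau_1})$.
\end{proof}

\subsection{Failure of the scale-invariant exponent}
At $p=n/2$, rescaling a neck does not change its contribution to $\int|E|^p$. We reduce this contribution by deforming the cross-section through a chain of Einstein metrics of decreasing volume.

\begin{example}
For all sufficiently large $n$, inequality \eqref{eq:WW} with $p=\frac n2$ fails on a closed manifold $\Sigma^{n-1}\times\Sph^1$.
\end{example}

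\begin{proof}
On the six-dimensional flag manifold $F=SU(3)/T^2$, consider the invariant metrics obtained by multiplying the Killing metric by $1,1,x$ on the three isotropy summands, where $1\le x\le2$. Their Ricci eigenvalues are $\frac12-\frac x{12}$, with multiplicity four, and $\frac1{3x}+\frac x{12}$, with multiplicity two; see for example \cite{AANS}.

The difference of these eigenvalues has absolute value $(x-1)(2-x)/(6x)\le\frac1{24}$. The mean eigenvalue $\lambda(x)$ decreases from $\lambda(1)=\frac5{12}$ to $\lambda(2)=\frac13$. Let $k_x$ be the multiple of the metric that has mean Ricci eigenvalue $1$. Its volume is proportional to $x\lambda(x)^3$. Hence $k_1$ and $k_2$ are Einstein, and
\[
|\Ric_{k_x}-k_x|\le\tfrac18\sqrt{4/3}<\tfrac16,\qquad \vol(k_1)=\tfrac{125}{128}\vol(k_2).
\]

Write $n-1=6j+d$ with $2\le d\le7$, and let $\Sigma=F^j\times\Sph^d$. Let $k$ be the round metric on $\Sph^d$ with $\Ric_k=k$. Fix a smooth function $\zeta\colon\R\to[1,2]$ that equals $2$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. For a large constant $L$ put
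\[
h_\tau=\tfrac1N\bigl(k_{x_1}+\dots+k_{x_j}+k\bigr),\qquad x_i=\zeta\Bigl(\frac{|\tau|-1}L-i+1\Bigr).
\]
At each $\tau$, at most one factor is moving or fails to be Einstein. Take $\tau_1=1+jL$, the function $\varphi$ above, $g_0=d\tau^2+h_\tau$ and $g=e^{2\varphi}g_0$. In what follows the constants do not depend on $n$. With $v_0=\vol(h_0)$, we have $\vol(h_\tau)\le Cv_0$ everywhere, and $\vol(h_\tau)=(\frac{125}{128})^jv_0$ on $[\tau_1,\tau_2]$.

For $1\le|\tau|\le\tau_1$, the metric $g_0$ is locally the product of a seven-dimensional metric and an Einstein metric. The shape operator of the slices and its $\tau$-derivative have norm at most $C/L$. Therefore, with respect to $g_0$,
\[
|\Ric_{g_0}-N(g_0-d\tau^2)|\le\frac N6+C,\qquad |\nabla^2\varphi-\varphi''d\tau^2|\le\frac CL .
\]
Since $E_g=E_{g_0}-N(\nabla^2\varphi-d\varphi\otimes d\varphi)^\circ$, \eqref{eq:neck} gives $e^{2\varphi}|E_g|_g\le N(\frac16+\frac CL)+C$. We fix $L$ so that this is at most $N/2$ for large $n$. On the rest of the circle \eqref{eq:conf} applies. By the choice of $\delta$, there is $c>0$ such that for large $n$
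\[
\int|E|^{n/2}dv\le CN^{n/2}v_0\Bigl(n\,2^{-n/2}+(1+\delta)^{n/2}\bigl(\tfrac{125}{128}\bigr)^j\Bigr)\le N^{n/2}v_0\,e^{-cn}.
\]

The region $|\tau|\le1$ has $R=n(n-1)$ and volume at least $v_0/(C\sqrt n)$. Elsewhere $|R|\le Cn^2e^{-2\varphi}$, so
\[
\int_{|\tau|\ge1}(1+|R|)\,dv\le Cn^3v_0(\cosh1)^{-N}.
\]
It follows that $\bar R=(1+o(1))n^2$, whereas $\sqrt{n(n-1)}\,\|E\|_{n/2}\le(e^{-2c}+o(1))n^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AANS} N.~A. Abiev, A. Arvanitoyeorgos, Yu.~G. Nikonorov and P. Siasos, \emph{The dynamics of the Ricci flow on generalized Wallach spaces}, Differential Geom. Appl. \textbf{35} (2014), 26--43.

\bibitem{AX} G. Antonelli and K. Xu, \emph{New spectral Bishop--Gromov and Bonnet--Myers theorems and applications to isoperimetry}, arXiv:2405.08918.

\bibitem{Au} E. Aubry, \emph{Finiteness of $\pi_1$ and geometric inequalities in almost positive Ricci curvature}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{40} (2007), 675--695.

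\bibitem{BLPS} I. Benjamini, R. Lyons, Y. Peres and O. Schramm, \emph{Group-invariant percolation on graphs}, Geom. Funct. Anal. \textbf{9} (1999), 29--66.

\bibitem{BC} V. Bour and G. Carron, \emph{Optimal integral pinching results}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{48} (2015), 41--70; arXiv:1203.0384.

\bibitem{BC3} V. Bour and G. Carron, \emph{A sphere theorem for three dimensional manifolds with integral pinched curvature}, Comm. Anal. Geom. \textbf{25} (2017), 97--124; arXiv:1408.7091.

\bibitem{Br} H.~W. Brinkmann, \emph{Einstein spaces which are mapped conformally on each other}, Math. Ann. \textbf{94} (1925), 119--145.

\bibitem{CR} G. Carron and C. Rose, \emph{Geometric and spectral estimates based on spectral Ricci curvature assumptions}, arXiv:1808.06965.

\bibitem{CGY} S.-Y.~A. Chang, M.~J. Gursky and P.~C. Yang, \emph{An equation of Monge--Amp\`ere type in conformal geometry, and four-manifolds of positive Ricci curvature}, Ann. of Math. (2) \textbf{155} (2002), 709--787.

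\bibitem{Co} T.~H. Colding, \emph{New monotonicity formulas for Ricci curvature and applications. I}, Acta Math. \textbf{209} (2012), 229--263.

\bibitem{Gu} M.~J. Gursky, \emph{The Weyl functional, de Rham cohomology, and K\"ahler--Einstein metrics}, Ann. of Math. (2) \textbf{148} (1998), 315--337.

\bibitem{Gu2} M.~J. Gursky, \emph{The principal eigenvalue of a conformally invariant differential operator, with an application to semilinear elliptic PDE}, Comm. Math. Phys. \textbf{207} (1999), 131--143.

\bibitem{Ma} C. Manea, \emph{Sharp gradient estimates and monotonicity in positive Ricci curvature}, arXiv:2512.05467.

\bibitem{WW} G. Wang and W. Wei, \emph{Sharp integral Ricci pinching on manifolds with positive total scalar curvature}, arXiv:2611.29866.

\end{thebibliography}
\end{document}
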